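\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sieg}{\mathcal{S}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[Heisenberg continued fractions and the triangle inequality]{Approximation by Heisenberg continued fractions via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Vandehey's three theorems on diophantine approximation in the Heisenberg group: the two-sided estimate for the error of a convergent, the Khinchin-type theorem, and the best approximation property. Each follows from the triangle inequality and the spacing of rational points. The constants improve, and an analog of Legendre's theorem appears along the way.
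\end{abstract}

\maketitle

\section{Introduction}

\subsection{The algorithm and a summary of the paper}

The Siegel model of the Heisenberg group is the set
\[
\Sieg=\{(u,v)\in\C^2 : |u|^2=2\Re v\}
\]
with the operations
\[
(u,v)*(u',v')=(u+u',\,v+\overline{u}u'+v'),\qquad (u,v)^{-1}=(-u,\overline v).
\]
It carries a norm $\Norm{(u,v)}=|v|^{1/2}$, a distance $d(h,h')=\Norm{h^{-1}*h'}$, and an inversion $\iota(u,v)=(-u/v,1/v)$, defined away from the origin. The points with coordinates in $\Z[\ii]$ and in $\Q[\ii]$ form the subgroups $\Sieg(\Z)$ and $\Sieg(\Q)$. We write a rational point as $(r/q,p/q)$ with $q,r,p\in\Z[\ii]$; it is in lowest terms if these three have no common non-unit factor.

Fix a set $K$ whose translates $\gamma*K$, $\gamma\in\Sieg(\Z)$, partition $\Sieg$, and assume that
\[
\rho:=\rad(K)=\sup_{h\in K}\Norm{h}<1 .
\]
The basic example is the Dirichlet domain $K_D$, which has $\rho=2^{-1/4}$ \cite{LV}. Let $[h]$ be the integer point with $h\in[h]*K$. Following Lukyanenko and Vandehey \cite{LV}, define the digits $\gamma_n$ and the iterates $h_n=(u_n,v_n)\in K$ of a point $h\in\Sieg$ by
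\[
\gamma_0=[h],\quad h_0=\gamma_0^{-1}*h,\qquad
\gamma_n=[\iota h_{n-1}],\quad h_n=\gamma_n^{-1}*\iota h_{n-1},
\]
stopping if $h_n=(0,0)$. The $n$th convergent of $h$, in lowest terms, is
\[
c_n=\left(\frac{r_n}{q_n},\frac{p_n}{q_n}\right)=\gamma_0*\iota(\gamma_1*\iota(\cdots*\iota\gamma_n)).
\]

Vandehey \cite{V} determined $d(c_n,h)$ up to a constant factor. He also showed that the resulting exponent of approximation is optimal almost everywhere, and that $c_n$ is closer to $h$ than any rational point of substantially smaller denominator. The core of that paper is a comparison of $|q_n|$ with $|v_0\cdots v_{n-1}|^{-1}$. It is proved by following the orbits of $h$ and $c_n$ side by side and multiplying $n$ distortion estimates. We replace this by two applications of the triangle inequality, each to $h$ and two of its convergents. We also dispense with the arithmetic point count used for the Khinchin-type theorem and the change of basis used for best approximation.

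\subsection{Real and complex continued fractions}

Four classical facts about regular continued fractions serve as models (see \cite{Khinchin}). The convergents of an irrational $x$ satisfy $|x-p_n/q_n|<q_n^{-2}$. The exponent $2$ cannot be raised for almost any $x$, by Khinchin's theorem. No fraction with a smaller denominator is closer to $x$ than $p_n/q_n$. Finally, by Legendre's theorem, any fraction with $|x-p/q|<1/(2q^2)$ is a convergent.

The usual proofs use the three-term recurrence for the $q_n$ and the fact that they increase. In the Heisenberg group the recurrence is more complicated, and Burch and Hambrook \cite{BH} note that they do not know whether $|q_n|$ is increasing. A better guide is therefore the work of Martin \cite{Martin}, who obtained approximation bounds and a Legendre criterion for complex continued fractions without monotone denominators. Our treatment of the convergents adapts his strategy; see Section \ref{sec:earlier}.

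\subsection{Results}

Throughout, put
\[
L=\frac{1}{1-\rho^2}.
\]

\begin{thm}\label{thm:rate}
If $h\in\Sieg$ has at least the digits $\gamma_0,\dots,\gamma_n$, then
\[
\frac1{4L}\left|\frac{v_n}{q_n^2}\right|^{1/2}\le d(c_n,h)\le L\left|\frac{v_n}{q_n^2}\right|^{1/2}\le\frac{\rho L}{|q_n|}.
\]
\end{thm}

The statement in \cite{V} has $v_{n+1}$ in place of $v_n$. This is a misprint, as observed in \cite{BH}: the proof there gives $v_n$, and the printed version fails whenever $h_{n+1}=(0,0)$.

\begin{thm}\label{thm:khinchin}
Fix $C,\epsilon>0$. For almost every $h\in\Sieg$, only finitely many rational points $c=(r/q,p/q)$ in lowest terms satisfy
\[
d(c,h)\le \frac{C}{|q|^{1+\epsilon}} .
\]
\end{thm}

\begin{thm}\label{thm:best}
Let $h\in\Sieg\setminus\Sieg(\Q)$, and let $c=(R/Q,P/Q)$ be a rational point other than $c_n$. If
\[
|Q|<\frac{|q_n|}{4\rho^2L^2},
\]
then $d(c,h)>d(c_n,h)$.
\end{thm}

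In \cite{V} the constants are expressed through $\mathcal R_K=\prod_{j\ge1}(1+\rho^j)^2$. Theorem \ref{thm:rate} appears there with $\mathcal R_K$ in place of both $4L$ and $L$, and Theorem \ref{thm:best} with $2\rho^2\mathcal R_K^2$ in place of $4\rho^2L^2$. Since $\mathcal R_K\ge(4L)^2$ for every $K$ (Remark \ref{rem:constants}), the statements above contain the original ones. For $K_D$, the constant $\rho\mathcal R_K\approx5656.5$ becomes $\rho L<2.88$, and $2\rho^2\mathcal R_K^2\approx6.4\cdot10^7$ becomes $4\rho^2L^2<33$.

One step of the proof, Lemma \ref{lemma:legendre}, shows that a rational point with denominator $Q$ that lies within $1/(4L|Q|)$ of $h$ is a convergent of $h$. Such an analog of Legendre's theorem was left open in \cite{V}.

\section{Background}\label{sec:background}

The facts in this section, up to and including Lemma \ref{lemma:basic}, are standard (compare \cite{LV,LVimproper}). We prove them so that nothing below depends on an earlier paper.

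Points of $\Sieg$ satisfy $|u|^2\le2|v|$, and therefore
\[
|v+\overline uu'+v'|\le\bigl(|v|^{1/2}+|v'|^{1/2}\bigr)^2 .
\]
This is Cygan's inequality $\Norm{h*h'}\le\Norm{h}+\Norm{h'}$ \cite{Cygan}, and it makes $d$ a left-invariant metric. We give $\Sieg$ the Lebesgue measure in the coordinates $(u,\Im v)$, which is a constant multiple of the measure used in \cite{V}. Left translations preserve it, while $(u,v)\mapsto(su,s^2v)$ multiplies distances by $s$ and measures by $s^4$. Hence every ball of radius $s$ has measure $\kappa s^4$ for a fixed $\kappa>0$.

For $h=(u,v)$ put $\hat h=(1,u,v)\in\C^3$, and consider the Hermitian form
\[
\langle z,w\rangle=\overline{z_1}w_3-\overline{z_2}w_2+\overline{z_3}w_1 .
\]
By the group law, $d(h,h')^2=|\langle\hat h,\hat h'\rangle|$. If $c=(r/q,p/q)$ and $c'=(r'/q',p'/q')$ are rational points, then $|qq'|\,d(c,c')^2$ is the modulus of the Gaussian integer $\langle(q,r,p),(q',r',p')\rangle$. Thus
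\begin{equation}\label{eq:spacing}
d(c,c')\ge|qq'|^{-1/2}\qquad\text{if }c\ne c'.
\end{equation}

Given $h$, let
\[
\pi_{-1}=1,\qquad \pi_n=\Norm{h_0}\cdots\Norm{h_n}=|v_0\cdots v_n|^{1/2}.
\]
Since $\pi_n\le\rho\,\pi_{n-1}$, this sequence decreases strictly. It tends to $0$ if the expansion is infinite, and its last term is $0$ otherwise.

\begin{lemma}\label{lemma:basic}
The convergents are well defined, and
\begin{align}
d(c_n,h)&=\pi_n\,|q_n|^{-1/2} &&(n\ge0),\label{eq:error}\\
d(c_n,c_{n-1})&=|q_nq_{n-1}|^{-1/2} &&(n\ge1).\label{eq:neighbors}
\end{align}
\end{lemma}

\begin{proof}
For $\gamma=(a,b)\in\Sieg(\Z)$, define elements of $GL(3,\Z[\ii])$ by
\[
Jz=(z_3,-z_2,z_1),\qquad T_\gamma z=(z_1,\ az_1+z_2,\ bz_1+\overline az_2+z_3).
\]
Both preserve the form, the second because $b+\overline b=|a|^2$. For $g=(u,v)\in\Sieg$ we have $T_\gamma\hat g=\widehat{\gamma*g}$ and, if $v\neq0$, $\hat g=vJ\,\widehat{\iota g}$. Let $e_1,e_2,e_3$ be the standard basis, and set
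\[
M_n=T_{\gamma_0}JT_{\gamma_1}\cdots JT_{\gamma_n},\qquad \xi_n=M_ne_1 .
\]
Iterating $\hat h_{j-1}=v_{j-1}JT_{\gamma_j}\hat h_j$ gives $\hat h=v_0\cdots v_{n-1}M_n\hat h_n$. Also $JT_\gamma e_3=e_1$, so $\xi_{n-1}=M_ne_3$ for $n\ge1$. As $M_n$ preserves the form,
\begin{equation}\label{eq:pairings}
\langle\xi_n,\hat h\rangle=v_0\cdots v_{n-1}\langle e_1,\hat h_n\rangle=v_0\cdots v_n,
\qquad
\langle\xi_n,\xi_{n-1}\rangle=\langle e_1,e_3\rangle=1 .
\end{equation}

Suppose the first entry of $\xi_n$ were $0$. Since $\langle\xi_n,\xi_n\rangle=0$, we would have $\xi_n=(0,0,p)$ with $p$ a non-zero Gaussian integer. Then \eqref{eq:pairings} would give $|p|=\pi_n^2<1$, which is impossible. The same argument applies to each $h_j$, whose digits are $(0,0),\gamma_{j+1},\gamma_{j+2},\dots$, so the formula for $c_n$ never inverts the origin. Hence $\xi_n$ is a multiple of $\hat c_n$. Its entries are coprime because $M_n\in GL(3,\Z[\ii])$, so $\xi_n=(q_n,r_n,p_n)$ up to a unit. Taking absolute values in \eqref{eq:pairings} now gives both formulas.
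\end{proof}

The comparison mentioned in the introduction takes the following form.

\begin{thm}\label{thm:size}
The numbers $t_n=|q_n|^{1/2}\pi_{n-1}=|q_nv_0\cdots v_{n-1}|^{1/2}$ satisfy
\[
\frac1{4L}<t_n\le L .
\]
\end{thm}

\begin{remark}\label{rem:constants}
We check that $\mathcal R_K\ge(4L)^2$; this is needed only to compare our statements with those of \cite{V}. Some integer translate of the point $(1,\frac{1+\ii}2)$ lies in $K$, and its second coordinate belongs to $\frac{1+\ii}2+\Z[\ii]$. So $\rho\ge2^{-1/4}$. Since $\prod_{j\ge1}(1+\rho^{2^j})=L$, we get
\[
\mathcal R_K^{1/2}\ge(1+\rho)(1+\rho^3)(1+\rho^5)L\ge1.84\cdot1.59\cdot1.42\,L>4L .
\]
\end{remark}

\section{A digression on earlier work}\label{sec:earlier}

The only earlier proofs of Theorems \ref{thm:rate} and \ref{thm:best} that we know are those of \cite{V}. The later papers \cite{LVintrinsic} and \cite{BH} quote these results, and \cite{BH}, from 2026, still uses the constant $\mathcal R_K$. Formula \eqref{eq:error} and the non-vanishing of $q_n$ come from \cite{LV}, and were given a simpler and more general proof in \cite{LVimproper}.

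The closest work in method is Martin's \cite{Martin}. For complex continued fractions with contraction factor $\varepsilon<1$, he proves an approximation bound with a constant proportional to $1/(1-\varepsilon^2)$ and a Legendre criterion with a constant proportional to $(1-\varepsilon^2)/4$. He then applies the criterion to the convergents themselves to bound their denominators from below. Section \ref{sec:size} follows this plan. What allows it to be carried over to $\Sieg$ is that $|\langle\cdot,\cdot\rangle|^{1/2}$ can take the place of the determinant $|pq'-p'q|$, with Cygan's inequality standing in for the linear relations among such determinants. Legendre-type theorems in the complex setting are also studied by Park \cite{Park}.

For Theorem \ref{thm:khinchin}, Vandehey counts the rational points with $|q|^2=m$, using a case analysis and a bound for the number of representations of an integer as a sum of two squares. The exponent was computed for all the higher Heisenberg groups in \cite{LVintrinsic}. That paper also explains that it follows from the work of Hersonsky and Paulin \cite{HP} on negatively curved manifolds, once their height is read as $|q|$. We bound the number of rational points by packing disjoint balls. This device is well known, for instance from Sullivan \cite{Sullivan}, and we claim no novelty for it or for \eqref{eq:spacing}.

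\section{Proof of Theorem \ref{thm:size}}\label{sec:size}

For $n\ge1$, multiply the inequality
\[
d(c_{n-1},h)\le d(c_{n-1},c_n)+d(c_n,h)
\]
by $|q_nq_{n-1}|^{1/2}$. By Lemma \ref{lemma:basic}, the result is
\[
t_n\le1+|q_{n-1}|^{1/2}\pi_n=1+\Norm{h_{n-1}}\Norm{h_n}t_{n-1}\le1+\rho^2t_{n-1}.
\]
Since $t_0=1\le L$ and $1+\rho^2L=L$, induction gives the upper bound $t_n\le L$.

The upper bound yields the analog of Legendre's theorem.

\begin{lemma}\label{lemma:legendre}
Let $h\in\Sieg$, and let $c=(R/Q,P/Q)$ be a rational point with
\[
d(c,h)\le\frac1{4L|Q|}.
\]
Then $c=c_k$, where $k\ge0$ is the first index with $|Q|^{1/2}\pi_k\le1/2$.
\end{lemma}

\begin{proof}
We have $|Q|^{1/2}\pi_{k-1}>1/2$, also when $k=0$, since $\pi_{-1}=1$. Hence $|q_k|^{1/2}=t_k/\pi_{k-1}<2L|Q|^{1/2}$. By the triangle inequality and \eqref{eq:error},
\[
|Qq_k|^{1/2}d(c,c_k)\le\frac{|Qq_k|^{1/2}}{4L|Q|}+|Q|^{1/2}\pi_k<\frac12+\frac12=1 .
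\]
So $c=c_k$ by \eqref{eq:spacing}.
\end{proof}

For the lower bound, suppose that $t_n\le1/(4L)$. Then $n\ge1$, and
\[
d(c_n,h)=\frac{t_n\Norm{h_n}}{|q_n|}\le\frac1{4L|q_n|},\qquad |q_n|^{1/2}\pi_{n-1}=t_n\le\frac12 .
\]
Lemma \ref{lemma:legendre}, applied to $c=c_n$, gives $c_n=c_k$ for some $k\le n-1$. Both are in lowest terms, so $|q_n|=|q_k|$, and then $\pi_n=\pi_k$ by \eqref{eq:error}. This is impossible, because the $\pi_j$ decrease strictly. \qed

\section{Proof of Theorem \ref{thm:rate}}

By \eqref{eq:error} we have $d(c_n,h)=t_n\,|v_n/q_n^2|^{1/2}$. The first two inequalities therefore follow from Theorem \ref{thm:size}, and the third holds because $h_n\in K$. \qed

\section{Proof of Theorem \ref{thm:khinchin}}

It is enough to treat the points with $\Norm{h}\le X$, for each positive integer $X$. For $N=1,2,4,8,\dots$, let $F_N$ be the set of rational points of norm at most $X+C$ whose denominator in lowest terms satisfies $N\le|q|<2N$.

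By \eqref{eq:spacing}, the balls of radius $1/(4N)$ about the points of $F_N$ are disjoint. They all lie in the ball of radius $X+C+1$ about the origin, so comparing measures gives
\[
\#F_N\le(4N)^4(X+C+1)^4 .
\]
Let $E_N$ be the union of the closed balls of radius $CN^{-1-\epsilon}$ about the points of $F_N$. Its measure is $O(N^{-4\epsilon})$, which is summable over the powers of $2$. By the Borel--Cantelli lemma, almost every point lies in only finitely many $E_N$. But each $F_N$ is finite, so a point with $\Norm{h}\le X$ that has infinitely many approximations as in the theorem lies in infinitely many $E_N$. \qed

\begin{remark}
The proof in \cite{V} ends with a criterion for a general bound $\phi(|q|^2)$, not necessarily monotone, in place of $C|q|^{-1-\epsilon}$. For that purpose one treats each denominator separately, and Vandehey's count can be condensed as follows. Let $g(q)=\gcd(\Re q,\Im q)$. In a bounded region there are $O(|q|^2)$ choices of $r$. For each of them, $p$ lies on a segment of length $O(|q|)$ of the line $2\Re(\overline qp)=|r|^2$, on which Gaussian integers are at least $|q|/g(q)$ apart. This gives $O(g(q)|q|^2)$ points. So the conclusion holds whenever $\sum_{q\ne0}g(q)|q|^2\phi(|q|^2)^4$ converges, a condition implied by the one in \cite{V}.
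\end{remark}

\section{Proof of Theorem \ref{thm:best}}

The theorem is a special case of an inequality valid for denominators of any size.

\begin{prop}\label{prop:best}
Suppose that $h_n\ne(0,0)$, and let $c=(R/Q,P/Q)$ be a rational point other than $c_n$. Then
\[
1+\frac{d(c,h)}{d(c_n,h)}\ge\frac1L\left|\frac{q_n}{v_nQ}\right|^{1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:spacing}, $d(c_n,h)+d(c,h)\ge|Qq_n|^{-1/2}$. Divide by $d(c_n,h)$, which is positive and at most $L|v_n|^{1/2}/|q_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
As $h$ is irrational, $h\neq c_n$, and so $h_n\ne(0,0)$ by \eqref{eq:error}. Since $|v_n|\le\rho^2$ and $|q_n/Q|>4\rho^2L^2$, the right-hand side in Proposition \ref{prop:best} exceeds $2$. Hence $d(c,h)>d(c_n,h)$.
\end{proof}

\begin{remark}
In the notation of \cite{V}, where $x_2=|Q/q_n|$ and $x_1=x_2\,d(c,h)^2/d(c_n,h)^2$, Proposition \ref{prop:best} reads
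\[
\sqrt{x_1}+\sqrt{x_2}\ge L^{-1}|v_n|^{-1/2}.
\]
The corresponding auxiliary proposition in \cite{V} is printed with $|v_n|^{-1}$, a square root having been dropped at the end of its proof. The exponent $-1/2$ is the correct one: for $c=c_{n-1}$ we have $x_1=|v_n|^{-1}$, while $x_2=|v_{n-1}|\,t_{n-1}^2/t_n^2$ is bounded by Theorem \ref{thm:size}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} A.~Burch and K.~Hambrook, \emph{On metric properties of Heisenberg continued fractions in $\mathbb R^3$}, arXiv:2612.06576.

\bibitem{Cygan} J.~Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem{HP} S.~Hersonsky and F.~Paulin, \emph{Diophantine approximation in negatively curved manifolds and in the Heisenberg group}, in: Rigidity in Dynamics and Geometry (Cambridge, 2000), Springer, Berlin, 2002, 203--226.

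\bibitem{Khinchin} A.~Ya.~Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{LV} A.~Lukyanenko and J.~Vandehey, \emph{Continued fractions on the Heisenberg group}, Acta Arith. \textbf{167} (2015), 19--42.

\bibitem{LVintrinsic} A.~Lukyanenko and J.~Vandehey, \emph{Intrinsic Diophantine approximation in Carnot groups and in the Siegel model of the Heisenberg group}, arXiv:1510.06033.

\bibitem{LVimproper} A.~Lukyanenko and J.~Vandehey, \emph{Convergence of improper Iwasawa continued fractions}, arXiv:2205.12801.

\bibitem{Martin} D.~E.~Martin, \emph{Continued fractions over non-Euclidean imaginary quadratic rings}, arXiv:1908.00121.

\bibitem{Park} K.~Park, \emph{Borel--Bernstein, Hirst-type, and Legendre-type theorems for complex continued fractions over imaginary quadratic fields}, arXiv:2604.15293.

\bibitem{Sullivan} D.~Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. \textbf{149} (1982), 215--237.

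\bibitem{V} J.~Vandehey, \emph{Diophantine properties of continued fractions on the Heisenberg group}, arXiv:1309.5154.

\end{thebibliography}

\end{document}
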